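\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\tubes}{\mathbb T}
\newcommand{\lines}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{A short proof that Besicovitch sets in $\RR^3$ have Hausdorff dimension greater than $5/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Katz--Zahl volume estimate for tubes obeying the Wolff axioms, and hence of their bound $5/2+\eps_0$ for the Hausdorff dimension of Besicovitch sets in $\RR^3$. Apart from Shannon's inequalities, the only result we quote is Bourgain's projection theorem in the plane, which the original proof also uses. The $SL_2$ example is excluded by two elementary counts. One uses a hairbrush with short hairs, and the other uses the fact that the two rulings of a regulus twist in opposite senses.
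\end{abstract}

\section{Introduction}
A compact subset of $\RR^3$ is called a Besicovitch set if every direction is the direction of some unit segment inside it. We give a new proof of the following result of Katz and Zahl \cite{KZ}.

\begin{thm}\label{dimThm}
For some absolute constant $\eps_0>0$, all Besicovitch sets in $\RR^3$ have Hausdorff dimension at least $5/2+\eps_0$.
\end{thm}

As in \cite{KZ}, $\delta$ is a small positive number, say $\delta\le 1/10$, and a $\delta$-tube is the $\delta$-neighborhood of a unit segment.

\begin{defn}
A family $\tubes$ of $\delta$-tubes in the unit ball obeys the \emph{Wolff axioms} if, for all $\delta\le s,t\le1$, every $2\times s\times t$ rectangular prism contains at most $st\delta^{-2}$ of its members.
\end{defn}

The dimension bound is deduced from the main estimate of \cite{KZ}, which we prove in full.

\begin{thm}\label{mainThm}
There are constants $C,c,\eps_0>0$ with the following property. If $\tubes$ obeys the Wolff axioms, $\delta\le\lambda\le1$, and the sets $Y(T)\subset T$ satisfy $\sum_{T\in\tubes}|Y(T)|\ge\lambda$, then
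\[
\Big|\bigcup_{T\in\tubes}Y(T)\Big|\ge c\lambda^C\delta^{1/2-\eps_0}.
\]
\end{thm}

\subsection{Earlier work}
Wolff \cite{W} obtained the exponent $5/2$ with his hairbrush argument, which builds on C\'ordoba's planar estimate \cite{C}. Katz, \L aba, and Tao \cite{KLT} went beyond $5/2$ for the upper Minkowski dimension. Bourgain, Katz, and Tao \cite{BKT} did so over prime fields, by reducing to an incidence problem in the plane. The proof of Theorem \ref{mainThm} in \cite{KZ} combines that reduction with Bourgain's projection theorem \cite{B}. It also uses Wolff's theorem, the multilinear Kakeya inequality, the Balog--Szemer\'edi--Gowers theorem, the construction of a quadric hypersurface near which most of the lines lie, and polynomial partitioning.

Much more is now known. Wang and Zahl \cite{WZ1,WZ2,WZ3} proved that Besicovitch sets in $\RR^3$ have dimension $3$. Guth, Wang, and Zahl \cite{GWZ} streamlined the last of these three papers, taking the sticky Kakeya theorem of the first two as an input. The preprint \cite{O} on the maximal conjecture in turn uses \cite{GWZ}. The volume estimate of \cite{WZ3,GWZ} implies Theorem \ref{mainThm}, but by a far longer route. We use none of these results. Our argument needs no multilinear estimate, no stickiness, and no induction on scales. It proceeds by contradiction and gives no numerical value for $\eps_0$.

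\subsection{The two enemies}
Katz and Zahl showed that a counter-example must behave like one of two models: the Heisenberg group in $\mathbb C^3$, or their $SL_2$ example over $\mathbb F_p[t]/(t^2)$. We separate the two cases with a single number. In a counter-example, three typical lines that meet a common line have many common transversals. Let $\delta^\sigma$ be the distance between two of these transversals.

If $\sigma=0$, the construction of \cite{BKT} produces points and lines in the plane that contradict Bourgain's theorem. If $\sigma>0$, the same construction shows that the lines meeting a given line are tangent to a regulus, up to an error $\theta=\delta^\sigma$. We then count the $\theta$-cubes that the set occupies. A hairbrush with hairs of length $\theta^{1/2}$ shows that there are at most $\theta^{-5/2}$ of them. A count of transversals shows that there are at least $\theta^{-11/4}$.

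The division into two cases, the regulus map, and the idea of counting transversals to three fat tubes all come from \cite{KZ}. The short hairbrush is suggested by the anisotropic rescalings of Katz, Wu, and Zahl \cite{KWZ} and of \cite{WZ3}. The steps that appear to be new are the direct passage from $\sigma>0$ to a regulus map (Lemmas \ref{indepLem} and \ref{mapLem}), the sharp estimate for short hairs (Lemma \ref{shortLem}), and the use of a sign to obtain transversality (Lemma \ref{signLem}).

\subsection{Notation, and entropy in place of epsilons}\label{notation}
The bookkeeping below is an elementary form of Hrushovski's coarse dimension \cite{Hr}; compare \cite{BB}. Normalized entropy along a sequence of extremal configurations is also used in \cite{O}.

We work along a sequence $\delta\to0$, on which all sets and random variables depend. Exponents such as $s,t,\sigma$ do not depend on $\delta$. We write $A\lesssim B$ for $A=O(B)$. We write $A\lessapprox B$, or $A=O^*(B)$, if $|A|\le\delta^{-o(1)}B$ uniformly over all outcomes, and $A\approx B$ if $A\lessapprox B\lessapprox A$. Random variables have size $\delta^{-O(1)}$ and take $\delta^{-O(1)}$ values. For $X\in\RR^d$ and $0\le t\le1$, let $[X]_t$ be $X$ rounded to the lattice $\delta^t\ZZ^d$.

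Call $X$ \emph{flat}, with $H(X)=h$, if it takes $\lessapprox\delta^{-h}$ values, each with probability $\lessapprox\delta^h$. Its Shannon entropy is then $(h+o(1))\log(1/\delta)$. For fixed $\eta>0$,
\begin{equation}\label{light}
\text{the values of probability less than $\delta^{h+\eta}$ have total probability $\lessapprox\delta^\eta$.}
\end{equation}
To \emph{refine} is to pass to a subsequence and condition on an event of probability $\gtrapprox1$. \emph{A flat variable stays flat under refinement, with the same value of $H$.}

Any variable can be made flat by dyadic pigeonholing on the probabilities of its values, at a cost of $O(\log(1/\delta))$. Countably many variables can be made flat together: treat a slowly growing number of them, and take a diagonal subsequence. Whenever we introduce a variable, we tacitly refine so that all tuples formed from the variables named so far and their roundings are flat. It suffices to do this for rational $t$, since any other $t$ can be squeezed between nearby rationals. The resulting entropies are continuous in $t$. All pointwise inequalities are asserted after a refinement, and no refinement disturbs an earlier conclusion.

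Put $H(X|Y)=H(X,Y)-H(Y)$. We say that $Y$ \emph{determines} $X$ if $H(X|Y)=0$, and that $X,Y$ are \emph{independent given} $Z$ if $H(X|Y,Z)=H(X|Z)$. We use five rules.

\begin{itemize}
\item[(E1)] $H$ obeys the chain rule and Shannon's inequalities. If each value of $Y$ is compatible with $\lessapprox\delta^{-h}$ values of $X$, then $H(X|Y)\le h$.

\item[(E2)] If $X,Y$ are independent given $Z$, then $H(W|Z)\le H(W|X,Z)+H(W|Y,Z)$. Indeed, $H(W|Z)+H(X,Y|Z)\le H(W,X|Z)+H(W,Y|Z)$ by submodularity.

\item[(E3)] If $Y$ determines $X$, then after a refinement $X$ is a function of $Y$. Indeed, by Jensen's inequality, $X$ equals its most likely value given $Y$ with probability $\gtrapprox1$.

\item[(E4)] If $0\le F\lessapprox1$, then after a refinement $F+\delta\approx\delta^t$ for some $t\in[0,1]$. In particular, if $s<1$ and $H([X]_t|Y)>0$ for all $t>s$, then $|X-Y|\gtrapprox\delta^s$.

\item[(E5)] A \emph{copy of $X$ over $Y$} is a fresh sample $X'$ from the law of $X$ conditioned on the value of $Y$. The pair $(X',Y)$ inherits all entropies and pointwise relations of $(X,Y)$. Moreover, $H(X'|Y,W)=H(X|Y)$ for every earlier variable $W$.
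\end{itemize}

The last identity survives the tacit refinement. To see this, discard the values in \eqref{light} for $(X,Y)$, $(Y,W)$, and $Y$; they have probability $o(1)$ even after refining. Each remaining value of $(X',Y,W)$ has probability $\delta^{H(X,Y)+H(Y,W)-H(Y)+O(\eta)}$ before refining, and $\eta$ is arbitrary.

\section{Reguli}
\subsection{Incident lines and skew lines}
We identify an affine map $A(z)=a+zv_A$ from $\RR$ to $\RR^2$ with $(a,v_A)\in\RR^4$. Write $\wedge$ for the determinant of two vectors in $\RR^2$, and set
\[
\det A=A(z)\wedge v_A,\qquad \langle A,A'\rangle=A(z)\wedge v_{A'}+A'(z)\wedge v_A .
\]
Neither expression depends on $z$, and $\det(A+A')=\det A+\langle A,A'\rangle+\det A'$. Also
\begin{equation}\label{twist}
A(z)\wedge A(z')=(z'-z)\det A .
\end{equation}
Heights $z$ always lie in $[-2,2]$. If $|A|\lesssim1$ and $|\det A|\approx1$, then \eqref{twist} shows that $|A(z)|\approx1$. It also shows that knowing the direction of $\pm A(z)$ to within $\rho$ fixes $z$ to within $O^*(\rho)$.

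A \emph{line} is an affine map $\ell$ with $|\ell|\lesssim1$, identified with its graph in $\RR^3$. A \emph{point} is an element $p=(x_p,z_p)$ of $\delta\ZZ^3\cap[-2,2]^3$, and $p\in\ell$ means $|x_p-\ell(z_p)|\le10\delta$. Two lines \emph{meet} if they have a point in common. If $\ell$ and $m$ meet at $p$, then
\begin{equation}\label{meet}
(\ell-m)(z)=(z-z_p)(v_\ell-v_m)+O(\delta).
\end{equation}
Consequently, for $|A|\lesssim1$,
\begin{equation}\label{pairing}
\det(\ell-m)=O(\delta),\qquad \langle A,\ell-m\rangle=A(z_p)\wedge(v_\ell-v_m)+O(\delta).
\end{equation}
By \eqref{meet}, lines with $|\ell-m|+\delta\approx\delta^t$ have $\lessapprox\delta^{-t}$ common points.

We call $\ell$ and $m$ \emph{skew} if $|\det(\ell-m)|\approx1$. Their points are then $\gtrapprox1$ apart. In homogeneous coordinates, $p$ becomes $\hat p=(p,1)\in\RR^4$, and the line $a+zv$ becomes the span of $(a,0,1)$ and $(v,1,0)$. The four vectors belonging to $\ell$ and $m$ have determinant $\pm\det(\ell-m)$. Thus skew lines are complementary subspaces of $\RR^4$, and the associated projections have norm $\lessapprox1$.

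\subsection{Transversals to three skew lines}
\begin{lem}\label{threeLem}
Let $m$ meet the pairwise skew lines $\ell_1,\ell_2,\ell_3$ at $p_1,p_2,p_3$.
\begin{itemize}
\item[(a)] If $m'$ meets them at $p_1',p_2',p_3'$, then $|p_i-p_i'|+\delta\approx|m-m'|+\delta$ for each $i$.
\item[(b)] There is a unit vector $N\in\RR^4$ with $|\det N|\approx1$ and $|\langle N,\ell_i-m\rangle|\lessapprox\delta$ for each $i$, such that
\[
\dist(A,\RR N)\lessapprox\delta+\max_i|\langle A,\ell_i-m\rangle|\qquad\text{whenever }|A|\lesssim1 .
\]
\end{itemize}
\end{lem}
\begin{proof}
Let $z_i=z_{p_i}$ and $w_i=v_{\ell_i}-v_m$. By \eqref{meet}, $\det(\ell_i-\ell_j)=(z_i-z_j)\,w_i\wedge w_j+O(\delta)$. Hence $|z_i-z_j|\approx|w_i\wedge w_j|\approx|w_i|\approx1$ for $i\ne j$.

(a) Evaluating \eqref{meet} for $\ell_i-m$ at the height of $p_i'$ gives $|p_i-p_i'|\lessapprox|m-m'|+\delta$. For the converse, take $i=1$. We have $\hat p_1=\tau\hat p_2+(1-\tau)\hat p_3+O^*(\delta)$ with $|\tau|\approx1$. If $\pi$ is the projection onto $\ell_2$ along $\ell_3$, then $\pi\hat p_1=\tau\hat p_2+O^*(\delta)$. Dividing by the last coordinate recovers $p_2$ up to $O^*(\delta)$. The same holds for $m'$, so $|p_2-p_2'|\lessapprox|p_1-p_1'|+\delta$. Since $|z_1-z_2|\approx1$, the same bound holds for $|m-m'|$.

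(b) Expand $A$ in the following basis, whose condition number is $\lessapprox1$:
\[
A(z)=\alpha(z-z_2)w_1+\beta(z-z_1)w_2+\gamma(z-z_1)w_1+\eta(z-z_2)w_2 .
\]
Then $|A(z_1)\wedge w_1|\approx|\eta|$ and $|A(z_2)\wedge w_2|\approx|\gamma|$, while
\[
A(z_3)\wedge w_3=c_1\alpha+c_2\beta+O(|\gamma|+|\eta|),\qquad |c_1|\approx|c_2|\approx1 .
\]
Let $N$ be the unit vector proportional to $(\alpha,\beta,\gamma,\eta)=(c_2,-c_1,0,0)$. When $\gamma=\eta=0$ we have $\det A=\alpha\beta(z_1-z_2)\,w_1\wedge w_2$, so $|\det N|\approx1$. The other claims follow from \eqref{pairing}.
\end{proof}

\subsection{Handedness}
The vector $N$ is the direction in which $m$ can move along the regulus of transversals. The sign of $\det N$ records the sense in which that regulus twists about $m$. It is classical that the two rulings of a regulus have opposite signs. We need the following related inequality.

\begin{lem}\label{signLem}
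Let $N,N'$ be unit vectors whose determinants have the same sign and have size $\approx1$. Suppose that $|N(z)\wedge w|+|N'(z)\wedge w|\lessapprox\delta^\sigma$ for some $z$, some $|w|\approx1$, and some $\sigma>0$. Then $|\langle N,N'\rangle|\approx1$.
\end{lem}
\begin{proof}
All equalities in this proof hold up to $O^*(\delta^\sigma)$. Write $N(z)=\alpha w$ and $N'(z)=\alpha'w$, and let $\beta=w\wedge v_N$ and $\beta'=w\wedge v_{N'}$. Then
\[
\langle N,N'\rangle^2=(\alpha\beta'+\alpha'\beta)^2\ge4(\alpha\beta)(\alpha'\beta')=4\det N\det N'.\qedhere
\]
\end{proof}

\section{The structure of a counter-example}
Fix a set $\lines$ of lines with the following form of the Wolff axioms. For every line $\ell_0$, unit vector $\omega\in\RR^2$, and $\delta\le\rho\le r$,
\begin{equation}\label{W}
\#\{\ell\in\lines\colon|\ell-\ell_0|\le r,\ \ |\omega\wedge(\ell-\ell_0)(z)|\le\rho\text{ for all }z\}\lesssim\rho r\delta^{-2}.
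\end{equation}

\begin{defn}
An \emph{extremal flag}, or simply a \emph{flag}, is a random pair $(p,\ell)$ with $\ell\in\lines$, $p\in\ell$, $H(p,\ell)=3$, and $H(p)\le5/2$.
\end{defn}

We will prove that flags do not exist, and deduce Theorem \ref{mainThm} from this in Section \ref{wrap}. A line has $O(\delta^{-1})$ points and $|\lines|\lesssim\delta^{-2}$. Together with \eqref{W}, this shows that every flag satisfies
\[
H(\ell)=2,\qquad H(\ell|[\ell]_t)\le2-2t,\qquad H([p]_t|\ell)=t .
\]

\subsection{The hairbrush estimate}
The next two lemmas are the arguments of C\'ordoba and Wolff in our notation.

\begin{lem}\label{cordoba}
Let $\ell\in\lines$ and $m$ be random lines that meet, and let $q\in\ell$ satisfy $H(q|\ell,m)=1$. Then $(q,m)$ determines $\ell$.
\end{lem}
\begin{proof}
Choose a common point $p$ as a function of $(\ell,m)$. By (E4), $|z_q-z_p|\approx1$. Put $y=x_q-m(z_q)$. By \eqref{meet}, $y=(z_q-z_p)(v_\ell-v_m)+O(\delta)$, and every value of $\ell-m$ has the form $\tau y+O^*(\delta)$ with $|\tau|\lessapprox1$.

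Let $\ell'$ be a copy of $\ell$ over $(q,m)$, with $|\ell-\ell'|+\delta\approx\delta^{1-u}$. The values of $\ell'-m$ have the same form, so those of $\ell'-\ell$ lie within $O^*(\delta)$ of $\RR(v_\ell-v_m)$. By \eqref{W}, $H(\ell'|\ell,m)\le u$. Since $q$ lies on both $\ell$ and $\ell'$, we have $H(q|\ell,\ell')\le1-u$. Hence
\[
H(\ell|q,m)=H(\ell'|q,\ell,m)=H(\ell',q|\ell,m)-1\le u+(1-u)-1=0 .\qedhere
\]
\end{proof}

\begin{lem}\label{wolff}
Every flag satisfies $H(\ell|p,[\ell]_t)\le(1-t)/2$ for $0\le t\le1$. Consequently
\[
H(p)=5/2,\qquad H(\ell|p)=1/2,\qquad H([\ell]_t|p)\ge t/2 .
\]
\end{lem}
\begin{proof}
Let $\mu=H(\ell|p,[\ell]_t)$, and let $m$ be a copy of $\ell$ over $(p,[\ell]_t)$. Then $H(\ell|p,m)=\mu$, and $|\ell-m|+\delta\approx\delta^s$ for some $s\ge t$. Since $H(p|\ell,m)\le s$, we have $H(\ell|m)\ge1+\mu-s$. Let $q$ be a copy of $p$ over $\ell$. By Lemma \ref{cordoba},
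\[
H(q|m)=H(q,\ell|m)\ge2+\mu-s .
\]
On the other hand, $m$ determines $[\ell]_s$, so
\[
H(q|m)\le H(q|[\ell]_s)=H(p|[\ell]_s)=H(p,\ell|[\ell]_s)-H(\ell|p,[\ell]_s)\le3-2s-\mu .
\]
Thus $2\mu\le1-s\le1-t$. The consequences follow because $H(\ell|p)=3-H(p)\ge1/2$.
\end{proof}

\begin{defn}
Random lines $\ell$ and $m$ \emph{cross} at $p$ if $(p,\ell)$ and $(p,m)$ are flags, and $\ell,m$ are independent given $p$.
\end{defn}

In this case $H([\ell]_t|m)\ge H([\ell]_t|p)\ge t/2$, so (E4) and \eqref{meet} give
\begin{equation}\label{cross}
|v_\ell-v_m|\approx1,\qquad H(p|\ell,m)=0,\qquad H(\ell|m)=3/2 .
\end{equation}
When a line is copied over lines that it crosses, we copy the crossing points with it.

\subsection{Independent lines are skew}
\begin{lem}\label{skewLem}
If $(p,\ell)$ is a flag and the random line $m$ is independent of $\ell$, then $\ell$ and $m$ are skew.
\end{lem}
\begin{proof}
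Replacing $p$ by a copy over $\ell$, we may assume that $m$ is independent of $(p,\ell)$. By (E4), $|\ell-m|\approx1$. So for $u>0$, the inequality $|(\ell-m)(z)|\lessapprox\delta^u$ confines $z$ to an interval of length $\lessapprox\delta^u$. Since $H(p|\ell,m)=1$, it follows that $x_p-m(z_p)$ has size $\approx1$. Let $\omega$ be its direction.

Suppose $|\det(\ell-m)|+\delta\approx\delta^t$. By \eqref{twist}, $|\omega\wedge(\ell-m)(z)|\lessapprox\delta^t$ for all $z$. Hence $Z=(m,[\omega]_t)$ is determined by $(\ell,m)$ as well as by $(p,m)$. Therefore $H(p|\ell,Z)=1$ and $H(\ell|p,Z)=1/2$. By \eqref{W}, $H(\ell|Z)\le2-t$, so $H(p|Z)\le5/2-t$.

Let $k$ be a copy of $\ell$ over $(p,Z)$, and let $q$ be a copy of $p$ over $(\ell,Z)$. Then $k$ crosses $\ell$ at $p$. By Lemma \ref{cordoba} and \eqref{cross}, $(q,k)$ determines $(p,\ell)$. Thus
\[
H(p|Z)=H(q|Z)\ge H(p,\ell,q|k,Z)=1+\tfrac12+1,
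\]
which forces $t=0$.
\end{proof}

\begin{lem}\label{twoLem}
Let $\ell_1$ and $\ell_2$ cross $m$ at $p_1$ and $p_2$.
\begin{itemize}
\item[(a)] If $H(p_2|m,\ell_1)=1$, then $H(m|\ell_1,\ell_2,[m]_t)\le1-t$ for all $t$.
\item[(b)] If $\ell_1,\ell_2$ are independent given $m$, then (a) applies, $\ell_1$ and $\ell_2$ are independent and skew, and $H(m|\ell_1,\ell_2)=H(p_2|\ell_1,\ell_2)=1$.
\end{itemize}
\end{lem}
\begin{proof}
(a) By Lemma \ref{cordoba}, $(p_2,\ell_1)$ determines $m$. By \eqref{cross}, $\ell_2$ and $[m]_t$ confine $p_2$ to a piece of $\ell_2$ of length $\lessapprox\delta^t$.

(b) The point $p_2$ is determined by $(m,\ell_2)$, so it is independent of $\ell_1$ given $m$, and (a) applies. By \eqref{cross},
\[
5=H(m,\ell_1,\ell_2)=H(\ell_1,\ell_2)+H(p_2|\ell_1,\ell_2)\le4+1 .
\]
So equality holds in both terms, and Lemma \ref{skewLem} gives skewness.
\end{proof}

\begin{cor}\label{planeCor}
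If $\ell$ crosses $m$ at $p$, and $\omega$ is the direction of $v_\ell-v_m$, then $H([\omega]_t|\ell)\ge t$.
\end{cor}
\begin{proof}
Let $(q,k)$ be a copy of $(p,\ell)$ over $m$. By Lemma \ref{twoLem}(b), $k$ and $\ell$ are skew and $H([q]_t|\ell,k)=t$. By \eqref{meet}, $(k-\ell)(z_q)$ is within $O(\delta)$ of $\RR\omega$. So $([\omega]_t,\ell,k)$ determines $[q]_t$, by \eqref{twist}.
\end{proof}

\subsection{A hairbrush with short hairs}
\begin{lem}\label{shortLem}
Let $\ell$ cross $m$ at $p$, let $0<s<1$, and let $q$ be a copy of $p$ over $(\ell,[p]_s)$. Then $H(q|m)\ge5/2-2s$.
\end{lem}
\begin{proof}
We have $H(\ell|m)=3/2$ and $H(q|\ell,m)=1-s$, so we must show that $\kappa=H(\ell|q,m)$ is at most $s$. By (E4), $|z_q-z_p|\approx\delta^s$. Thus $y=x_q-m(z_q)$ satisfies
\begin{equation}\label{shortY}
|y|\approx\delta^s,\qquad |y\wedge(v_\ell-v_m)|\lesssim\delta .
\end{equation}
Let $\ell'$ be a copy of $\ell$ over $(q,m)$, with $|\ell-\ell'|+\delta\approx\delta^{1-u}$. Lemma \ref{wolff}, applied to the flag $(q,\ell')$, gives
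\[
\kappa=H(\ell'|q,\ell,m)\le H(\ell'|q,\ell)\le u/2 .
\]
We are done if $u\le2s$, so suppose that $u>2s$.

Let $\omega$ be the direction of $v_\ell-v_m$. Since \eqref{shortY} also holds for $\ell'$, we have $|\omega\wedge(v_{\ell'}-v_\ell)|\lessapprox\delta^{1-s}$. By \eqref{meet}, $|v_{\ell'}-v_\ell|\approx\delta^{1-u}$. So $W=[\omega]_{u-s}$ is determined by $(\ell,\ell')$, as well as by $(\ell,m)$. By Corollary \ref{planeCor},
\[
H(W|q,\ell)=H(W|\ell)+H(q|\ell,W)-H(q|\ell)\ge(u-s)+(1-s)-1=u-2s .
\]
Therefore
\[
u/2\ge H(\ell'|q,\ell)=H(W|q,\ell)+H(\ell'|q,\ell,W)\ge u-2s+\kappa,
\]
and $\kappa\le2s-u/2<s$.
\end{proof}

\section{Dichotomy: distant or nearby transversals}\label{dich}
Let $(p,m)$ be a flag. Take a copy $\ell_0$ of $m$ over $p$, and then three successive copies $(p_i,\ell_i)$ of $(p,\ell_0)$ over $m$. We call $\ell_1,\ell_2,\ell_3$ \emph{three hairs} on $m$. They cross $m$, and they are pairwise skew by Lemma \ref{twoLem}. By \eqref{cross},
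\[
\alpha:=H(m|\ell_1,\ell_2,\ell_3)\ge2+3\cdot\tfrac32-6=\tfrac12 .
\]
Let $\sigma$ be the largest $t\in[0,1]$ for which $(\ell_1,\ell_2,\ell_3)$ determines $[m]_t$. Lemma \ref{twoLem} gives $\alpha\le1-\sigma$, so $\sigma\le1/2$.

\begin{defn}
The configuration $(m,\ell_1,\ell_2,\ell_3)$ has \emph{Heisenberg type} if $\sigma=0$, and \emph{$SL_2$ type} if $\sigma>0$.
\end{defn}

The rest of this section applies to both types.

\subsection{A frame of four lines}
Write $\ell=\ell_3$. Let $k$ be a copy of $m$ over $(\ell_1,\ell)$, and put $B=(\ell_2,m,\ell_1,k)$. Consecutive lines in this list cross, and $\ell$ crosses both $m$ and $k$.

By Lemma \ref{twoLem}(b), each of the two crossing points of $k$ has entropy $1$ given $(m,\ell_1,\ell)$. So Lemma \ref{twoLem}(a) applies to each of $\ell_1$ and $\ell$, viewed as a line crossed by $m$ and $k$. In particular
\[
6=H(m,k,\ell_1,\ell)=H(m,k)+H(\ell_1|m,k)+H(\ell|m,k,\ell_1)\le4+1+1,
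\]
and equality holds in each term. Moreover, $\ell_2$ is independent of $(\ell_1,\ell,k)$ given $m$. It follows that $k$ is independent of $(m,\ell_2)$, and so is skew to both $m$ and $\ell_2$. It also follows that
\begin{equation}\label{ellB}
H(\ell|B)=1,\qquad H(\ell|B,[\ell]_t)\le1-t .
\end{equation}

Next let $n$ be a copy of $m$ over $(\ell_1,\ell_2,\ell,[m]_\sigma)$, and let $n'$ be a copy of $n$ over $(B,\ell)$. Then
\begin{equation}\label{nB}
H(n|B,\ell)=H(n'|B,\ell,n)=\alpha .
\end{equation}
The lines $m,n,n'$ have the same rounding at scale $\delta^\sigma$. For $t>\sigma$, each of $[n]_t$ and $[n']_t$ has positive entropy given all the earlier lines. By (E4),
\begin{equation}\label{dists}
|n-m|\approx|n'-m|\approx|n-n'|\approx\delta^\sigma .
\end{equation}

\subsection{Passing to the plane}
The next lemma is a version of the change of coordinates in \cite{BKT,KZ}.

\begin{lem}\label{coordLem}
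There are vectors $P,P',L\in\RR^2$, which are functions of $(B,n)$, $(B,n')$, and $(B,\ell)$ respectively, such that:
\begin{itemize}
\item[(a)] $|L|\lessapprox1$, $|P|+|P'|\lessapprox\delta^{-\sigma}$, and $|P-P'|\approx\delta^{-\sigma}$.
\item[(b)] $P\wedge L$ and $P'\wedge L$ both equal $1+O^*(\delta^{1-2\sigma})$.
\item[(c)] Given $B$, the variables $[L]_t$ and $[\ell]_t$ determine each other. If $\sigma=0$, so do $[P]_t$ and $[n]_t$.
\end{itemize}
\end{lem}
\begin{proof}
Fix a value of $B$. Translate its lines in turn by $O(\delta)$, so that consecutive ones intersect exactly. Let $e_0,e_1,e_2\in\RR^4$ be the homogeneous coordinates of $m\cap\ell_1$, $m\cap\ell_2$, and $\ell_1\cap k$. Since $\ell_2$ and $k$ are skew, there is a vector $e_3\in\ell_2$ with $e_0+e_3\in k$ and $|e_3|\lessapprox1$.

We check that $e_0,\dots,e_3$ is a basis with condition number $\lessapprox1$. The pairs $\ell_1,\ell_2$ and $m,k$ are skew, so $e_0$ makes an angle $\approx1$ with each of $e_1$ and $e_2$. For all real $\tau$,
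\[
|e_3-\tau e_1|\ge\dist(e_0+\tau e_1,k)\gtrapprox|e_0+\tau e_1|\gtrapprox1 .
\]
So $(e_0,e_2)$ and $(e_1,e_3)$ are well-conditioned bases of the skew lines $\ell_1$ and $\ell_2$, as required.

The line $n$ passes within $O(\delta)$ of points of $\ell_1$ and $\ell_2$. Write these projectively as $ae_0+e_2$ and $be_1+e_3$, and put $P=(a,b)$. Define $P'=(a',b')$ from $n'$ in the same way. Similarly $\ell$ passes within $O(\delta)$ of points $ce_0+e_1$ of $m$ and $de_2+(e_0+e_3)$ of $k$; put $L=(c,d)$.

In a bounded region of $\RR^3$, distances are comparable to angles in $\RR^4$. So the distances from $ae_0+e_2$ to $e_0$ and to $a'e_0+e_2$ are respectively
\[
\approx\frac1{1+|a|}\qquad\text{and}\qquad\approx\frac{|a-a'|}{(1+|a|)(1+|a'|)},
\]
and likewise on the other three lines. By \eqref{dists} and Lemma \ref{threeLem}(a), the two displayed distances are $\approx\delta^\sigma$, as are their analogues for $a'$, $b$, and $b'$. Since $\ell$ is skew to $\ell_1$, it stays $\gtrapprox1$ away from $e_0$ and $e_2$, so $|L|\lessapprox1$. This proves (a), and shows that all the coordinates are finite. Part (c) follows from the same formulas: $\ell$ and $n$ each cross two skew lines at angles $\approx1$, and so are bi-Lipschitz functions of their two crossing points, with constants $\lessapprox1$ and errors $O^*(\delta)$.

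Since $n$ meets $\ell$, our four points are coplanar up to $O(\delta)$. Two of the vectors representing them have size $\lessapprox\delta^{-\sigma}$, and the other two have size $\lessapprox1$. Hence
\[
|1-ad+bc|=\left|\det\begin{pmatrix}a&0&1&0\\0&b&0&1\\c&1&0&0\\1&0&d&1\end{pmatrix}\right|\lessapprox\delta^{1-2\sigma}.
\]
The same argument applies to $n'$, and this proves (b).
\end{proof}

\begin{lem}\label{indepLem}
We have $\alpha=1/2$ and $H(n|B)=1-\sigma$. The lines $n,n'$ are independent given $B$, and they are also independent given $(m,\ell_1,\ell_2)$.
\end{lem}
\begin{proof}
We claim that $(B,n,n')$ determines $[\ell]_{1-2\sigma}$. This is trivial if $\sigma=1/2$. Otherwise use Cramer's identity,
\begin{equation}\label{cramer}
(P'\wedge P)L=(P'\wedge L)P-(P\wedge L)P'=P-P'+O^*(\delta^{1-3\sigma}).
\end{equation}
The right side has size $\approx\delta^{-\sigma}$, so $|P'\wedge P|\gtrapprox\delta^{-\sigma}$. Dividing by $P'\wedge P$ proves the claim.

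By \eqref{ellB}, it follows that $H(\ell|B,n,n')\le2\sigma$. Using \eqref{nB},
\[
1+2\alpha-2\sigma\le H(n,n'|B)\le H(n,n'|m,\ell_1,\ell_2)\le2H(n|m,\ell_1,\ell_2)\le2(1-\sigma).
\]
The last step holds because $H(n|\ell_1,\ell_2,[m]_\sigma)=H(m|\ell_1,\ell_2,[m]_\sigma)\le1-\sigma$, by Lemma \ref{twoLem}. Since $\alpha\ge1/2$, equality holds throughout, and the lemma follows.
\end{proof}

\section{Ruling out the Heisenberg type}
\begin{prop}\label{heisProp}
No configuration has Heisenberg type.
\end{prop}

\subsection{Bourgain's projection theorem}
We use the theorem of Bourgain \cite{B} in the form given in \cite[Theorem 1]{He}, for a planar set of dimension $1$ and with non-concentration exponent $1/2$.

\begin{thm}\label{bourgain}
There is $\eta>0$ such that the following holds for all sufficiently small $\rho$. Let $A$ be a $\rho$-separated subset of the unit disc with $|A|\ge\rho^{-1+\eta}$, and let $\mu$ be a probability measure on $S^1$. Suppose that every disc $D$ of radius $r\ge\rho$ satisfies
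\[
|A\cap D|\le\rho^{-\eta}r^{1/2}|A|,\qquad\mu(D)\le\rho^{-\eta}r^{1/2}.
\]
Then for some $e$ in the support of $\mu$, and every $A'\subset A$ with $|A'|\ge\rho^\eta|A|$, the set $e\cdot A'$ has $\rho$-covering number at least $\rho^{-1/2-\eta}$.
\end{thm}

\begin{cor}\label{projCor}
Let $X=(x,y)\in\delta\ZZ^2$ and $\xi\in\delta\ZZ$ have size $\lessapprox1$ and be independent given $Z$. Suppose that $H(X|Z)=1$, and that $H([X]_t|Z)\ge t/2$ and $H([\xi]_t|Z)\ge t/2$ for all $t$. Then
\[
H([x+\xi y]_1|Z,\xi)>1/2 .
\]
\end{cor}
\begin{proof}
Suppose not. By \eqref{light}, there is an event $G$ of probability $1-o(1)$ on which each tuple $U$ formed from the variables in the statement takes a value of probability $\approx\delta^{H(U)}$. Here $t$ runs over a net in $[0,1]$ whose mesh tends slowly to $0$. Condition on a value of $Z$ given which $G$ has probability at least $1/2$. Let $\Gamma$ be the set of pairs $(X,\xi)$ that then occur on $G$, and let $A$ and $\Xi$ be its two projections.

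Put $\beta=H(\xi|Z)$. The elements of $A$, $\Xi$, and $\Gamma$ have conditional probabilities $\approx\delta$, $\approx\delta^\beta$, and $\approx\delta^{1+\beta}$ respectively. So $|A|\approx\delta^{-1}$ and $|\Gamma|\approx|A||\Xi|$. In the same way, a ball of radius $r\ge\delta$ contains a fraction $\lessapprox r^{1/2}$ of $A$ or of $\Xi$. Also, $[x+\xi y]_1$ takes $\lessapprox\delta^{-1/2}$ values on each fiber $\Gamma_\xi\subset A$.

There are $\gtrapprox|\Xi|$ values of $\xi$ with $|\Gamma_\xi|\ge|\Gamma|/(2|\Xi|)\approx|A|$. Let $\mu$ be uniform on the corresponding directions $(1,\xi)/|(1,\xi)|$. After shrinking $A$ into the unit disc by a factor $\approx1$, we contradict Theorem \ref{bourgain}.
\end{proof}

\subsection{Finding the small projections}
\begin{proof}[Proof of Proposition \ref{heisProp}]
Suppose that $\sigma=0$. By \eqref{ellB}, \eqref{nB}, and Lemma \ref{indepLem}, $H(\ell|B,n)=1/2$. Since $n,n'$ are independent given $B$, rule (E2) and \eqref{ellB} give
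\begin{equation}\label{frost}
H([\ell]_t|B,n)=H([\ell]_t|B,n')\ge\tfrac12H([\ell]_t|B)\ge t/2 .
\end{equation}

Let $(\ell',L')$ be a copy of $(\ell,L)$ over $(B,n)$. By \eqref{frost} and (E4), $|L-L'|\approx1$. As in \eqref{cramer}, $(L\wedge L')P=L-L'+O^*(\delta)$. So $|L\wedge L'|\approx1$, and $(B,\ell,\ell')$ determines $n$. With $Z=(B,n')$, it follows that
\[
H(\ell'|Z,\ell)=H(n,\ell'|Z,\ell)=\tfrac12+\tfrac12=H(\ell'|B).
\]
Thus $\ell,\ell'$ are independent given $Z$, and $H(\ell'|Z)=1$. By \eqref{ellB}, $H([\ell']_t|Z)\ge t$.

We have $|P'|\approx1$ by Lemma \ref{coordLem}. Apply an element of $SL_2(\RR)$ of norm $\lessapprox1$, depending only on $Z$, that takes $P'$ to $(1,0)$. In the new coordinates write $P=(a,b)$ and $L'=(c,d)$. The following equations hold up to $O^*(\delta)$. From $P'\wedge L=1$ we get $L=(\xi,1)$ for some $\xi$. From $P\wedge L=1$ we get $a=1+b\xi$, so $P-P'=bL$ and $|b|\approx1$. Finally, $P\wedge L'=1$ becomes
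\[
b(\xi d-c)=1-d .
\]
Since $\xi d-c=L\wedge L'$, we have $|1-d|\approx1$. Hence
\[
x+\xi y=\frac1b,\qquad\text{where } X=(x,y)=\frac{(-c,d)}{1-d}.
\]

Round $X$ and $\xi$ to multiples of $\delta$. Given $Z$, the variables $[\xi]_t$ and $[\ell]_t$ determine each other. So do $[X]_t$ and $[\ell']_t$, because $(c,d)=(-x,y)/(1+y)$ and $|1+y|\approx1$. The hypotheses of Corollary \ref{projCor} therefore hold. But $b$ is a function of $(Z,n)$, so
\[
H([x+\xi y]_1|Z,\xi)\le H(n|B,\ell)=1/2,
\]
a contradiction.
\end{proof}

\section{Ruling out the $SL_2$ type}
\begin{prop}\label{sl2Prop}
No configuration has $SL_2$ type.
\end{prop}

In this section $0<\sigma\le1/2$ and $\theta=\delta^\sigma$, and we abbreviate $[X]_\sigma$ to $\bar X$.

\subsection{Nearby transversals give a regulus map}
\begin{defn}
A \emph{regulus map} for a flag assigns a unit vector $N_m\in\RR^4$ to each line $m$ that occurs in the flag. The numbers $\det N_m$ must all have the same sign and have size $\approx1$. Whenever $(p,m)$ and $(p,\ell)$ are both values of the flag, we require
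\begin{equation}\label{regmap}
|N_m(z_p)\wedge(v_\ell-v_m)|\lessapprox\theta .
\end{equation}
\end{defn}

\begin{lem}\label{mapLem}
If a configuration has $SL_2$ type with parameter $\sigma$, then some flag has a regulus map.
\end{lem}
\begin{proof}
Choose $N$ as in Lemma \ref{threeLem}(b), as a function of $(m,\ell_1,\ell_2,\ell_3)$. Let $n,n'$ be as in Section \ref{dich}, and put $A=n-m$, so that $|A|\approx\theta$. Both $m$ and $n$ meet each $\ell_i$, so
\[
\langle A,m-\ell_i\rangle=\det(n-\ell_i)-\det(m-\ell_i)-\det A=O^*(\theta^2).
\]
Hence $A/|A|=\pm N+O^*(\theta)$. Thus $\bar N$ is determined by $(m,n)$, and likewise by $(m,n')$. By Lemma \ref{indepLem} and (E2), it is determined by $(m,\ell_1,\ell_2)$.

We may repeat this argument, with the same $\sigma$ and $N$, after permuting the hairs. So $m$ and any two hairs determine $\bar N$. The hairs are independent given $m$. By (E2), $m$ and any one hair determine $\bar N$, and by (E2) again, $m$ alone does.

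By (E3) we may assume that $\bar N$ is a function of $m$. By pigeonholing we may also assume that $\det N$ has constant sign. Let $N_m$ be any value of $N$ that occurs together with $m$. Write $p=p_1$, and let $\nu$ be the direction of $N_m(z_p)$. By \eqref{pairing},
\[
|\nu\wedge(v_{\ell_1}-v_m)|\lessapprox\theta .
\]
Let $\ell_1'$ be a copy of $\ell_1$ over $(p,m)$. It obeys the same inequality, and it crosses $\ell_1$ at $p$, so $|v_{\ell_1}-v_{\ell_1'}|\approx1$. Put $\Lambda=(\nu,\nu\wedge v_m)$. Then $\bar\Lambda$ is determined by $(\ell_1,\ell_1')$, and also by $(p,m)$. These two pairs are independent given $p$. By (E2) and (E3), we may refine so that $\bar\Lambda$ is a function of $p$.

Now if $(p,m)$ and $(p,\ell)$ are two values of the refined flag $(p,m)$, their vectors $\Lambda$ agree up to $O(\theta)$. This gives \eqref{regmap}.
\end{proof}

From now on $(p,m)$ is a flag with a regulus map, and $\ell$ is a copy of $m$ over $p$. Every flag below is obtained from this one by copying. So it has the same entropies and obeys \eqref{regmap}.

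\subsection{The set is small at scale $\theta$}
\begin{lem}\label{smallLem}
$H(\bar p)\le5\sigma/2$.
\end{lem}
\begin{proof}
Let $s=\sigma/2$ and $r=\delta^s$, and take $q$ as in Lemma \ref{shortLem}. Then $|z_q-z_p|\lesssim r$, so $N_m(z_q)=N_m(z_p)+O(r)$. By \eqref{meet} and \eqref{regmap}, the vector $y=x_q-m(z_q)$ satisfies
\[
|y|\lesssim r,\qquad|N_m(z_q)\wedge y|\lessapprox r^2=\theta .
\]
Fix $m$. For each of the $O(\theta^{-1})$ values of $\bar z_q$, the vector $x_q$ lies in a rectangle of dimensions $O^*(r)\times O^*(\theta)$. Hence $H(\bar q|m)\le3s$. By Lemma \ref{shortLem},
\[
\tfrac52-H(\bar q)=H(q|\bar q)\ge H(q|m)-H(\bar q|m)\ge\tfrac52-5s .
\]
Since $H(\bar q)=H(\bar p)$, we are done.
\end{proof}

\subsection{The set is large at scale $\theta$}
First we show that the regulus map leaves three hairs essentially one transversal at scale $\theta$.

\begin{lem}\label{rigidLem}
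If $\ell_1,\ell_2,\ell_3$ are three hairs on $m$, then $(\ell_1,\bar\ell_2,\bar\ell_3)$ determines $\bar m$.
\end{lem}
\begin{proof}
Fix an outcome $(m,\ell_1,\ell_2,\ell_3)$, and suppose that the line $m+A$ occurs with the same value of $(\ell_1,\bar\ell_2,\bar\ell_3)$. Then $\det(m+A-\ell_i)=O(\theta)$, so $|\langle A,\ell_i-m\rangle|\lesssim\theta+|A|^2$ for each $i$. By \eqref{pairing} and \eqref{regmap}, we also have $|\langle N_m,\ell_i-m\rangle|\lessapprox\theta$. Applying Lemma \ref{threeLem}(b) to both $A$ and $N_m$ gives
\[
A=\tau N_m+O^*(\theta+|A|^2)\qquad\text{for some }\tau\in\RR .
\]

Both $m$ and $m+A$ obey the regulus map of $\ell_1$. Subtracting the two instances of \eqref{pairing} gives $|\langle N_{\ell_1},A\rangle|\lessapprox\theta$. On the other hand, $|\langle N_{\ell_1},N_m\rangle|\approx1$ by Lemma \ref{signLem}, with $z=z_{p_1}$ and $w=v_{\ell_1}-v_m$. It follows that $|A|\le K(\theta+|A|^2)$ for some $K\approx1$ that does not depend on the outcome.

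So either $|A|\le2K\theta$ or $|A|\ge1/(2K)$. The compatible lines are therefore covered by $\lessapprox1$ balls of radius $\theta$.
\end{proof}

\begin{lem}\label{largeLem}
$H(\bar p)\ge11\sigma/4$.
\end{lem}
\begin{proof}
Let $h=H(\bar\ell|p)$. By Lemma \ref{wolff}, $h\ge\sigma/2$. We bound $H(\bar\ell)$ from both sides.

By \eqref{cross}, $(m,\bar\ell)$ determines $\bar p$, so
\[
H(\bar\ell|m)\ge H(\bar p|m)+H(\bar\ell|p,m)=\sigma+h .
\]
This bound applies, in either order, to $m$ and each of three hairs on it. By Lemma \ref{rigidLem},
\begin{equation}\label{manyLines}
2H(\bar\ell)\ge H(\bar\ell_2,\bar\ell_3|\ell_1)=H(\bar m,\bar\ell_2,\bar\ell_3|\ell_1)\ge H(\bar m|\ell_1)+H(\bar\ell_2,\bar\ell_3|m,\ell_1)\ge3(\sigma+h).
\end{equation}

Next let $q$ be a copy of $p$ over $\ell$, so that $|z_q-z_p|\approx1$. By Lemma \ref{cordoba}, $H(q|m)=H(q,\ell|m)=5/2$, so $q$ is independent of $m$. The vector $y=x_q-m(z_q)$ has size $\approx1$, and $|N_m(z_p)\wedge y|\lessapprox\theta$ by \eqref{regmap}. By \eqref{twist}, $(m,\bar q)$ determines $\bar p$, and hence $\bar\ell$. Therefore
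\[
H(q|\bar q,\bar\ell)\ge H(q|\bar q,m)=H(q|\bar q).
\]
So $q$ and $\bar\ell$ are independent given $\bar q$, and $H(\bar\ell|\bar q)=H(\bar\ell|q)=h$. Since $H(\bar q|\bar\ell)\ge H(\bar q|\ell)=\sigma$, we obtain
\begin{equation}\label{fewLines}
H(\bar\ell)+\sigma\le H(\bar q,\bar\ell)=H(\bar p)+h .
\end{equation}
Together, \eqref{manyLines} and \eqref{fewLines} give $H(\bar p)\ge(5\sigma+h)/2\ge11\sigma/4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sl2Prop}]
Lemma \ref{mapLem} supplies a flag with a regulus map. Lemmas \ref{smallLem} and \ref{largeLem} then give $11\sigma/4\le5\sigma/2$, which is false for $\sigma>0$.
\end{proof}

\section{Wrap-up}\label{wrap}
\begin{proof}[Proof of Theorem \ref{mainThm}]
Every flag gives rise to a configuration of one of the two types. So by Propositions \ref{heisProp} and \ref{sl2Prop}, flags do not exist. We assume that the theorem fails and construct one.

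For each $j\ge2$, take a counter-example with $C=j$ and $c=\eps_0=1/j$, and let $U=\bigcup Y(T)$. The Wolff axioms give $|\tubes|\lesssim\delta^{-2}$, so
\[
\lambda\delta^2\lesssim|U|<j^{-1}\lambda^j\delta^{1/2-1/j}.
\]
Thus $j\delta^2\lesssim\lambda^{j-1}\le1$. As $j\to\infty$, we get $\delta\to0$, $\lambda\approx1$, and $|U|\lessapprox\delta^{1/2}$.

After permuting the coordinates and keeping a third of $\sum|Y(T)|$, we may assume that the axis of every tube is a line $a+zv$ with $v\in[-1,1]^2$. Let $\lines$ be the set of axes. Each axis belongs to $O(1)$ tubes. To verify \eqref{W}, split the lines counted there into $O(1)$ groups of small diameter. The tubes in each group lie in one $2\times O(\rho)\times O(r)$ prism whose two short sides are at most $1$, and the Wolff axioms apply.

Call a cube of the grid $\delta\ZZ^3$ \emph{heavy} if $U$ fills a fraction at least $c_0\lambda$ of it. There are $\lessapprox\delta^{-5/2}$ heavy cubes. There are $O(\delta^{-3})$ pairs consisting of a tube and a cube that meets it. So if $c_0$ is a small constant, the cubes that are not heavy contribute at most $\lambda/6$ to $\sum|Y(T)|$. Represent each cube by a corner. There are then $\gtrsim\lambda\delta^{-3}$ pairs $(p,\ell)$ with $p$ heavy, $\ell\in\lines$, and $p\in\ell$. A uniformly random such pair is, after a refinement, a flag.
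\end{proof}

\begin{proof}[Proof of Theorem \ref{dimThm}]
This deduction is standard. Let $E$ be a Besicovitch set and let $d>\dim_HE$. Cover $E$ by balls of arbitrarily small radii $r_i$ with $\sum r_i^d\le1$. Let $E_k$ be the union of the balls with $2^{-k-1}<r_i\le2^{-k}$. By pigeonholing there is a large $k$, and a set of directions of outer measure $\gtrsim k^{-2}$, whose segments meet $E_k$ in length $\gtrsim k^{-2}$.

Put $\delta=2^{-k}$. Choose $\gtrsim_Ek^{-2}\delta^{-2}$ of these segments, with $C_0\delta$-separated directions and with midpoints in one ball of radius $1/4$. If $C_0$ is a large absolute constant, then after a translation their $\delta$-neighborhoods obey the Wolff axioms. Let $Y(T)$ be the part of $T$ within distance $\delta$ of $E_k$. Theorem \ref{mainThm}, with $\lambda\gtrsim_Ek^{-4}$, gives
\[
\delta^{3-d}\gtrsim_Ek^{-4C}\delta^{1/2-\eps_0}.
\]
Since $k$ can be arbitrarily large, $d\ge5/2+\eps_0$.
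\end{proof}

\end{document}
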